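\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The Levinson cavity from conservation laws]{The Levinson Cavity from Conservation of Mass and Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of {\em rigidity at infinity} for three-dimensional axially symmetric cavity flows. Li, Lin, Weiss and Xie recently showed, by a potential theoretic reduction to a second order equation, that the radius $g(r)$ of the cavity grows like $r^{1/2}(\log r)^{-1/4}$ up to factors $(\log r)^{\pm\varepsilon}$, the lower bound being obtained for concave noses.

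We use instead the balance of mass and momentum in a large cylinder. Combined with the maximum principle, it yields the {\em first order equation} $(gg')^2\big(\log(r/g)+O(1)\big)=K$, where $\pi K$ is the drag. Both bounds follow at once. The same argument removes the $\varepsilon$, needs no concavity of the nose, and gives Levinson's two-term expansion with its constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The conservation law approach}

A body that opens a cavity in a liquid experiences a drag, and the same momentum flux must cross every large surface around the body. Far downstream the cavity is thin. In the cross-section at distance $r$, where its radius is $g(r)$, the liquid should therefore move outward like a plane source, with speed $g(r)g'(r)/\rho$ at distance $\rho$ from the axis, for $g(r)<\rho<r$. Equating the kinetic energy of this plane flow with the drag suggests
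\begin{equation}\label{eq:heuristic}
\big(g(r)g'(r)\big)^2\log\frac{r}{g(r)}\approx\text{const}.
\end{equation}
Formal reasoning of this kind is classical in the theory of slender cavities; see \cite{BZ,Logvinovich}. In this paper we show that \eqref{eq:heuristic} can be proved directly, with no a priori information on the rate of growth of $g$.

\subsection{Cavity flows}

We write $t$ for the axial coordinate in $\mathbb R^3$ and $\rho$ for the distance from the axis. Let $a>1$, and let $g:[1,\infty)\to[0,\infty)$ be locally absolutely continuous and smooth on $(1,a)$ and on $(a,\infty)$, with $g(1)=0$ and $g\not\equiv0$. The liquid fills the complement $D$ of $\{t\ge1,\ \rho\le g(t)\}$. Its boundary consists of the nose $N$ and the free boundary $\Gamma$,
\[
N:=\{1\le t\le a,\ \rho=g(t)\},\qquad \Gamma:=\{t>a,\ \rho=g(t)\}.
\]
A cavity flow is an axially symmetric classical solution $\phi\in C^1(\overline D)$ of
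\begin{equation}\label{eq:pde}
\begin{cases}
\Delta\phi=0&\text{in }D,\\
\partial_\nu\phi=0&\text{on }N\cup\Gamma,\\
|\nabla\phi|=1&\text{on }\Gamma,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal of $D$.

The growth law $r^{1/2}(\log r)^{-1/4}$ is due to Levinson (\cite{Levinson}) and, independently, Gurevich (\cite{Gurevich}). Levinson assumed that $g$ is a power times a slowly varying factor. Under a further assumption on that factor he obtained the expansion \eqref{eq:expansion} below. The relation between its constant and the drag belongs to the same classical theory; see \cite{BZ,Gilbarg}. Infinite cavities were constructed by Garabedian, Lewy and Schiffer (\cite{GLS}), and Caffarelli and Friedman (\cite{CF}) showed that they grow sublinearly.

The first proof of the growth law without an ansatz was given by Li, Lin, Weiss and Xie (\cite{LLWX}), and theirs is the only earlier one we know. They evaluate a Green representation formula on $\Gamma$, split it into four integrals, and improve an upper bound for $g$ in two rounds. For the lower bound they derive a perturbed integral equality, prove a positivity statement for concave noses, and conclude by a Tauberian argument. For plane compressible flows with vorticity, growth estimates have since been obtained by Zhang (\cite{Zhang}) through improvement of flatness.

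\subsection{Main results}

Our hypotheses are those of \cite[Theorem 1]{LLWX}.
\begin{enumerate}[label=(\arabic*)]
\item The cavity is sublinear:
\begin{equation}\label{eq:sublinear}
g(t)/t\to0\qquad\text{as }t\to\infty.
\end{equation}
\item The speed on the nose is at most the speed on $\Gamma$:
\begin{equation}\label{eq:speed}
|\nabla\phi|\le1\qquad\text{on }N.
\end{equation}
\item The flow is uniform at infinity:
\begin{equation}\label{eq:uniform}
\nabla\phi(X)\to(1,0,0)\qquad\text{as }|X|\to\infty,\ X\in D.
\end{equation}
\end{enumerate}
We put
\begin{equation}\label{eq:K}
K:=\int_1^a\big(1-|\nabla\phi(t,g(t))|^2\big)\,g(t)g'(t)\dd t .
\end{equation}
By Bernoulli's law, $\pi K$ is the drag on the nose in a liquid of unit density.

\begin{theorem}\label{thm:main}
Let $\phi$ be a cavity flow satisfying \eqref{eq:sublinear}--\eqref{eq:uniform}. Then $K>0$, and
\begin{equation}\label{eq:expansion}
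g(r)=\frac{(8K)^{1/4}\,r^{1/2}}{(\log r)^{1/4}}
\left[1-\frac18\,\frac{\log\log r}{\log r}+O\Big(\frac1{\log r}\Big)\right]
\qquad\text{as }r\to\infty.
\end{equation}
In particular, for every $\varepsilon>0$,
\begin{equation}\label{eq:LLWX}
\limsup_{r\to\infty}\frac{g(r)}{r^{1/2}(\log r)^{-1/4+\varepsilon}}<\infty
\quad\text{and}\quad
\liminf_{r\to\infty}\frac{g(r)}{r^{1/2}(\log r)^{-1/4-\varepsilon}}>0.
\end{equation}
\end{theorem}

\begin{remark}
The bounds \eqref{eq:LLWX} are \cite[Theorem 1]{LLWX}, where the second one is proved under the additional hypothesis $g''\le0$ on $(1,a)$. Here the nose need not be concave or even monotone, so the sign of $K$ is not evident from \eqref{eq:K}.
\end{remark}

\begin{remark}
If $\sqrt{1+g'^2}-1$ is replaced by $g'^2/2$, the second order equation that formally underlies \cite{LLWX} becomes
\[
(gg')'\log\frac rg+\frac{gg'}{2r}-\frac{g'^2}{2}=0 .
\]
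After multiplication by $2gg'$, the left-hand side is the derivative of the left-hand side of \eqref{eq:heuristic}. Thus momentum supplies a first integral, and no Tauberian argument is needed.
\end{remark}

As in \cite{LLWX}, rigidity can be combined with the existence theory of \cite{CF,GLS}.

\begin{theorem}\label{thm:existence}
There is an axially symmetric cavity flow whose free boundary satisfies \eqref{eq:expansion} with $K>0$.
\end{theorem}

\subsection{Key ideas and structure of the paper}

The proof is built on the {\em velocity defect} $w=1-\partial_t\phi$. This function is harmonic and nonnegative, and on $\Gamma$ it is only of size $g'^2$.

Section \ref{sec:pre} recalls the classical argument for the concavity of $\Gamma$; this is the only step we share with \cite{LLWX}. In Section \ref{sec:flux} we write down the balance of mass and momentum. In Section \ref{sec:decay} we compare the spherical means of $w$ at radii $R$ and $4R$, and find that $w\le Cg(r)g'(r)/r$ at distances comparable to $r$. In Section \ref{sec:growth} the balance of mass turns this into $g'\asymp g/r$. Taylor's formula then shows that the radial velocity is $gg'/\rho$ up to an error of the size of $w$. The balance of momentum now gives \eqref{eq:heuristic}, which we integrate.

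The proof of Theorem \ref{thm:main} is self-contained apart from textbook facts on harmonic functions. It relies on axial symmetry throughout, whereas the method of \cite{LLWX} is designed with other problems in mind as well.

\subsection{Notations}

Axially symmetric functions are regarded as functions of $(t,\rho)$, and subscripts denote partial derivatives. We write
\[
q:=|\nabla\phi|,\qquad v:=\phi_\rho,\qquad w:=1-\phi_t .
\]
The ball of radius $R$ about the origin is $B_R$. The letter $C$ and the constants implied by $O(\cdot)$ may depend on the flow, but not on the variables. We write $A\asymp B$ if $A\le CB$ and $B\le CA$. Conditions \eqref{eq:pde}--\eqref{eq:uniform} are in force until the end of the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Geometry of the free boundary}

The function $w$ is harmonic in $D$ and tends to $0$ at infinity. The symmetry of second derivatives and Laplace's equation read
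\begin{equation}\label{eq:CR}
v_t=-w_\rho,\qquad(\rho v)_\rho=\rho w_t,
\end{equation}
and the Neumann condition reads
\begin{equation}\label{eq:slip}
v=(1-w)g'\qquad\text{on }\rho=g(t)>0 .
\end{equation}
Near boundary points with $g(t)>0$ and $t\ne a$, the function $\phi$ is smooth up to the boundary, by regularity for the Neumann problem. There $\nabla\phi$ is tangent to the curve $\rho=g(t)$. Hence the normal component of $\nabla(q^2/2)=(\nabla\phi\cdot\nabla)\nabla\phi$ is the centripetal acceleration along this curve:
\begin{equation}\label{eq:curvature}
\partial_\nu\frac{q^2}{2}=-\frac{q^2g''}{(1+g'^2)^{3/2}} .
\end{equation}

The following facts are classical; compare \cite[Section 2.1]{LLWX}.

\begin{lemma}\label{lem:geometry}
One has $w\ge0$ and $v^2\le2w$ in $\overline D$. Moreover, there is $t_0>a$ such that for $t\ge t_0$,
\begin{equation}\label{eq:g}
g>0,\qquad g''\le0,\qquad0\le g'\le\frac gt\le\frac1{10},
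\end{equation}
and, at the point $(t,g(t))$,
\begin{equation}\label{eq:data}
\frac{g'^2}3\le w\le\frac{g'^2}2,\qquad0\le v\le g' .
\end{equation}
\end{lemma}

\begin{proof}
The function $q^2=(1-w)^2+v^2$ is subharmonic, is at most $1$ on $\partial D$, and tends to $1$ at infinity. Hence $q\le1$, that is, $v^2+w^2\le2w$. Since $q$ attains its maximum at every point of $\Gamma$, \eqref{eq:curvature} gives $g''\le0$ at all points of $(a,\infty)$ where $g>0$. By continuity of $g''$ this holds on all of $(a,\infty)$. A nonnegative concave function on $(a,\infty)$ is non-decreasing.

Suppose that $g\equiv0$ on $(a,\infty)$. Then $\Gamma$ is a half-line, across which $\phi$ extends harmonically, and $q^2$ has an interior maximum. So $2|\nabla^2\phi|^2=\Delta q^2=0$ and $\nabla\phi\equiv(1,0,0)$. By \eqref{eq:slip} this forces $g\equiv0$, which was excluded. Thus $g(t)>0$ for large $t$.

As $g/t$ is eventually positive and tends to $0$, the function $g-tg'=-t^2(g/t)'$ is positive somewhere in $(a,\infty)$. It is non-decreasing, so it stays positive. This proves \eqref{eq:g}. Finally, $\phi_t>0$ far out by \eqref{eq:uniform}. There $q=1$ and \eqref{eq:slip} give $1-w=(1+g'^2)^{-1/2}$ on $\Gamma$, and \eqref{eq:data} follows.
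\end{proof}

By \eqref{eq:g}, both $g/t$ and $g'$ are non-increasing on $[t_0,\infty)$. Therefore
\begin{equation}\label{eq:beta}
\beta(t):=\frac{g(t)g'(t)}t\quad\text{is non-increasing on $[t_0,\infty)$, and}\quad g'^2\le\beta\le\frac{g^2}{t^2}.
\end{equation}

\subsection{Two estimates for harmonic functions}

If $h$ is harmonic in the ball of radius $d$ about $X\in\mathbb R^3$, and $|h|\le\mu$ there, then (\cite[Section 2.7]{GT})
\begin{equation}\label{eq:gradient}
|\nabla h(X)|\le3\mu/d .
\end{equation}
If $f\ge0$ is continuous on $\partial B_R$, its exterior Poisson integral
\[
P(X)=\frac{|X|^2-R^2}{4\pi R}\int_{\partial B_R}\frac{f(Y)}{|X-Y|^3}\dd S(Y),\qquad|X|>R,
\]
is harmonic and has boundary values $f$ (\cite[Chapter 4]{ABR}). Let $\bar f$ be the mean of $f$ over $\partial B_R$. Since $|X-Y|\ge|X|-R$,
\begin{equation}\label{eq:poisson}
0\le P(X)\le\frac{R(|X|+R)}{(|X|-R)^2}\,\bar f\le\frac59\,\bar f\qquad\text{for }|X|\ge4R .
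\end{equation}

\section{Two flux identities for the cavity problem}\label{sec:flux}

For large $r$, let $\gamma_r$ be the polygonal path in the $(t,\rho)$-plane with successive vertices
\[
(r,g(r)),\qquad(r,r/2),\qquad(-r,r/2),\qquad(-r,0).
\]
Its three segments generate the downstream face, the lateral face and the upstream face of a cylinder around the nose.

\begin{proposition}[Mass and momentum]\label{prop:flux}
For large $r$,
\begin{align}
\int_{\gamma_r}\rho\,\big(w\dd\rho+v\dd t\big)&=-\frac{g(r)^2}2,\label{eq:mass}\\
\int_{\gamma_r}\rho\,\big((v^2-w^2)\dd\rho-2vw\dd t\big)&=K.\label{eq:momentum}
\end{align}
\end{proposition}

\begin{proof}
Both $1$-forms are closed. Indeed, \eqref{eq:CR} gives $(\rho w)_t=(\rho v)_\rho$ and
\[
\big(\rho(v^2-w^2)\big)_t+(2\rho vw)_\rho=2\rho v\,(v_t+w_\rho)+2w\,\big((\rho v)_\rho-\rho w_t\big)=0 .
\]
Both vanish on the axis. By \eqref{eq:slip}, their restrictions to $\rho=g(t)$ are $gg'\dd t$ and
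\[
(v^2+w^2-2w)\,gg'\dd t=(q^2-1)\,gg'\dd t,
\]
and the latter vanishes for $t>a$. Extend $g$ by zero to $t<1$. The identities follow from Green's theorem on $\{|t|<r,\ g(t)+\delta<\rho<r/2\}$ as $\delta\downarrow0$.
\end{proof}

\section{A decay estimate for the velocity defect}\label{sec:decay}

\begin{proposition}\label{prop:decay}
For large $R$, one has $w\le4\beta(R/2)$ in $D\setminus B_{4R}$.
\end{proposition}

\begin{proof}
Let $R\ge2t_0$ be so large that $B_R$ contains $\partial D\cap\{t\le t_0\}$, and put
\[
b:=\beta(R/2),\qquad M:=\sup_{D\setminus B_{4R}}w<\infty .
\]
By \eqref{eq:g}, each sphere $\partial B_s$ with $s\ge R$ meets $\partial D$ in a single circle, whose axial coordinate $t$ lies in $[s/2,s]$. By \eqref{eq:data} and \eqref{eq:beta},
\begin{equation}\label{eq:circle}
w\le b\quad\text{and}\quad\rho v\le t\beta(t)\le sb\qquad\text{on }\Gamma\cap\partial B_s .
\end{equation}
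The proof has two steps.

\textit{Step 1. Spherical means.} Use polar coordinates $(t,\rho)=(s\cos\theta,s\sin\theta)$, and let $\theta_0(s)$ be the angle of the circle $\Gamma\cap\partial B_s$. Since $g/t$ is non-increasing, $\theta_0'\le0$. Consider
\[
m(s):=\frac1{4\pi s^2}\int_{D\cap\partial B_s}w\dd S=\frac12\int_{\theta_0(s)}^\pi w\sin\theta\dd\theta .
\]
By \eqref{eq:CR},
\[
\partial_\theta(\rho v)=-\rho^2v_t+t(\rho v)_\rho=\rho\,(\rho w_\rho+tw_t)=s^2\sin\theta\,\partial_sw .
\]
As $\rho v=0$ at $\theta=\pi$, it follows from \eqref{eq:circle} and $w\ge0$ that
\[
m'(s)=\left(-\frac{\rho v}{2s^2}-\frac{\theta_0'(s)}2\,w\sin\theta\right)\bigg|_{\theta=\theta_0(s)}\ge-\frac b{2s}.
\]
Integration over $[R,4R]$ gives
\begin{equation}\label{eq:mean}
m(R)\le m(4R)+b\log2\le M+b .
\end{equation}

\textit{Step 2. Comparison with a Poisson integral.} Let $f:=\max\{w-b,0\}$ on $D\cap\partial B_R$, and $f:=0$ on the rest of $\partial B_R$. Then $f$ is continuous by \eqref{eq:circle}, and $\bar f\le m(R)$ because $w\ge0$. Let $P$ be the exterior Poisson integral of $f$. We have $w\le b+P$ on $D\cap\partial B_R$ and on $\Gamma\setminus B_R$, and $w\to0$ at infinity. By the maximum principle, $w\le b+P$ in $D\setminus B_R$. Now \eqref{eq:poisson} and \eqref{eq:mean} yield
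\[
M\le b+\frac59\,m(R)\le b+\frac59\,(M+b),
\]
that is, $M\le\frac72b$.
\end{proof}

\section{Precise growth of the free boundary}\label{sec:growth}

In this section $r$ is large, and
\[
\mu=\mu(r):=\sup_{D\setminus B_{r/4}}w .
\]
Proposition \ref{prop:decay} with $R=r/16$ gives
\begin{equation}\label{eq:mu}
\mu(r)\le4\beta(r/32).
\end{equation}

\subsection{The radial velocity on the cylinder}

\begin{lemma}\label{lem:outer}
On the lateral and upstream segments of $\gamma_r$, one has $|v|\le C\mu$.
\end{lemma}

\begin{proof}
For large $r$ we have $g\le r/5$ on $[1,2r]$. So the ball of radius $r/4$ about any point of these segments lies in $D\setminus B_{r/4}$, and \eqref{eq:gradient} gives $|\nabla w|\le12\mu/r$ on them. Integrating $(\rho v)_\rho=\rho w_t$ from the axis bounds $v$ on the upstream segment. Integrating $v_t=-w_\rho$ from $(-r,r/2)$ then bounds it on the lateral one.
\end{proof}

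On the downstream face the flow is close to that of a plane source. The proof is a one-sided version of Landau's interpolation inequality between a function and its second derivative.

\begin{lemma}\label{lem:source}
For $2g(r)\le\rho\le r/2$,
\[
\left|v(r,\rho)-\frac{g(r)g'(r)}\rho\right|\le8\mu .
\]
\end{lemma}

\begin{proof}
Fix $\rho$ and let $|t-r|\le\rho$. Since $0\le g'\le1/10$, we have $g\le\rho/2+\rho/8$ on $[r-5\rho/4,\,r+5\rho/4]$. Hence the ball of radius $\rho/4$ about $(t,\rho)$ lies in $D\setminus B_{r/4}$, and $|\nabla w(t,\rho)|\le12\mu/\rho$ by \eqref{eq:gradient}. Define
\[
F(t):=\int_{g(t)}^\rho w(t,y)\,y\dd y,\qquad\text{so that}\quad0\le F\le\frac{\mu\rho^2}2 .
\]
By \eqref{eq:CR} and \eqref{eq:slip},
\[
F'(t)=\rho\,v(t,\rho)-g\,v(t,g)-gg'\,w(t,g)=\rho\,v(t,\rho)-gg' .
\]
As $g''\le0$, and $g'^2\le3\mu$ by \eqref{eq:data},
\[
F''(t)=-\rho\,w_\rho(t,\rho)-g'^2-gg''\ge-15\mu .
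\]
Taylor's formula now gives
\[
\frac{\mu\rho^2}2\ge F(r\pm\rho)-F(r)\ge\pm\rho F'(r)-\frac{15}2\mu\rho^2 .
\]
Thus $|F'(r)|\le8\mu\rho$, which is the assertion.
\end{proof}

\subsection{Derivation of the first order equation}

We first use the balance of mass.

\begin{lemma}\label{lem:slope}
For large $r$,
\[
0<\frac{g(r)}r\le Cg'(r)\qquad\text{and}\qquad\mu(r)\le C\,\frac{g(r)^2}{r^2}.
\]
\end{lemma}

\begin{proof}
On the downstream segment $\mathrm dt=0$, so only $w$ enters \eqref{eq:mass} there. On the other two segments Lemma \ref{lem:outer} applies. Hence $g(r)^2\le Cr^2\mu(r)$. With $t=r/32$, \eqref{eq:mu} gives
\[
g(t)^2\le g(r)^2\le Cr^2\beta(t)\le Ct\,g(t)g'(t).
\]
Since $t$ is an arbitrary large number, this is the first claim. The second follows from \eqref{eq:mu} and \eqref{eq:beta}, because $\beta(t)\le g(t)^2/t^2\le32^2g(r)^2/r^2$.
\end{proof}

Next we use the balance of momentum.

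\begin{proposition}[The first order equation]\label{prop:ode}
One has $K>0$ and
\begin{equation}\label{eq:ode}
\big(g(r)g'(r)\big)^2\left(\log\frac r{g(r)}+O(1)\right)=K\qquad\text{as }r\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Write $g=g(r)$ and $\sigma=g(r)g'(r)$. By Lemma \ref{lem:slope},
\[
\sigma>0,\qquad r\mu\le C\sigma,\qquad g^2\mu\le C\sigma^2 .
\]
From \eqref{eq:momentum} and Lemma \ref{lem:outer},
\[
K=\int_g^{r/2}v(r,\rho)^2\rho\dd\rho+O(r^2\mu^2).
\]
Since $v^2\le2w\le2\mu$, the interval $(g,2g)$ contributes at most $3g^2\mu$ to the integral. By Lemma \ref{lem:source}, the remaining part is
\[
\int_{2g}^{r/2}\Big(\frac\sigma\rho+O(\mu)\Big)^2\rho\dd\rho=\sigma^2\log\frac r{4g}+O(\sigma r\mu+r^2\mu^2).
\]
All the errors are $O(\sigma^2)$, which proves \eqref{eq:ode}. The left-hand side of \eqref{eq:ode} is positive for large $r$, because $r/g\to\infty$. Hence $K>0$.
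\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ode} and $g'\ge0$,
\begin{equation}\label{eq:ode2}
(g^2)'=2\sqrt K\,\Big(\log\frac rg+O(1)\Big)^{-1/2}.
\end{equation}

\textit{Step 1. The order of growth.} The right-hand side of \eqref{eq:ode2} tends to $0$, so $g(t_0)\le g(r)\le r^{1/2}$ for large $r$. Therefore $\log(r/g)\asymp\log r$ and $(g^2)'\asymp(\log r)^{-1/2}$. Integrating, we obtain
\begin{equation}\label{eq:order}
g(r)\asymp r^{1/2}(\log r)^{-1/4}.
\end{equation}
This already proves \eqref{eq:LLWX}.

\textit{Step 2. The expansion.} By \eqref{eq:order}, $\log(r/g)=\frac12\log r+\frac14\log\log r+O(1)$. Put $h(r):=(\log r+\frac12\log\log r)^{-1/2}$. Then $rh'(r)=O((\log r)^{-3/2})$, and \eqref{eq:ode2} becomes
\[
(g^2)'=\sqrt{8K}\,h+O\big((\log r)^{-3/2}\big)=\sqrt{8K}\,(rh)'+O\big((\log r)^{-3/2}\big).
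\]
Hence
\[
g(r)^2=\sqrt{8K}\,rh(r)+O\big(r(\log r)^{-3/2}\big)
=\frac{\sqrt{8K}\,r}{(\log r)^{1/2}}\left[1-\frac14\frac{\log\log r}{\log r}+O\Big(\frac1{\log r}\Big)\right].
\]
Taking square roots gives \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We use the existence result of \cite{CF,GLS} in the form in which it is quoted in \cite[Remark 1.1]{LLWX}: behind a conical nose there is a cavity flow satisfying \eqref{eq:sublinear} and \eqref{eq:uniform}. The speed condition follows by the standard argument indicated there. Indeed, $q=0$ at the vertex, where $\nabla\phi$ is orthogonal to all normals of the cone, and $q=1$ on $\overline\Gamma$ and at infinity. If $\sup q>1$, the subharmonic function $q^2$ would attain its maximum at a smooth point of the cone. There $\partial_\nu q^2=0$ by \eqref{eq:curvature}, contrary to Hopf's lemma. So \eqref{eq:speed} holds, and Theorem \ref{thm:main} applies.
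\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} S. Axler, P. Bourdon and W. Ramey, \emph{Harmonic Function Theory}, 2nd ed., Springer, New York, 2001.

\bibitem{BZ} G. Birkhoff and E. H. Zarantonello, \emph{Jets, Wakes, and Cavities}, Academic Press, New York, 1957.

\bibitem{CF} L. A. Caffarelli and A. Friedman, Axially symmetric infinite cavities, \emph{Indiana Univ. Math. J.} \textbf{31} (1982), 135--160.

\bibitem{GLS} P. R. Garabedian, H. Lewy and M. Schiffer, Axially symmetric cavitational flow, \emph{Ann. of Math. (2)} \textbf{56} (1952), 560--602.

\bibitem{Gilbarg} D. Gilbarg, Jets and cavities, in \emph{Handbuch der Physik}, Vol. 9, Springer, Berlin, 1960, 311--445.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Gurevich} M. I. Gurevich, Flow past an axisymmetric half-body of finite drag (in Russian), \emph{Prikl. Mat. Mekh.} \textbf{11} (1947).

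\bibitem{Levinson} N. Levinson, On the asymptotic shape of the cavity behind an axially symmetric nose moving through an ideal fluid. I, \emph{Ann. of Math. (2)} \textbf{47} (1946), 704--730.

\bibitem{LLWX} Y. Li, S. Lin, G. S. Weiss and C. Xie, Complete rigidity at infinity and existence of the Levinson cavity, arXiv:2608.18913, 2026.

\bibitem{Logvinovich} G. V. Logvinovich, \emph{Hydrodynamics of Flows with Free Boundaries} (in Russian), Naukova Dumka, Kiev, 1969.

\bibitem{Zhang} C. Zhang, Schauder estimate in large scale for compressible planar cavity flows with fast-decaying vorticity, arXiv:2610.17522, 2026.

\end{thebibliography}

\end{document}
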